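\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mechanism}{Mechanism}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Prs}{\Pr\nolimits^{*}}
\DeclareMathOperator{\tp}{top}

\title{Truthful Fair Division with Subadditive Agents:\\
Polylogarithmic Maximin Share Guarantees in Every Outcome}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
When indivisible goods are allocated without money, truthfulness and fairness are hard to reconcile. One approach gives up truthfulness and studies the equilibria of simple procedures such as Round-Robin. Another uses lotteries that are truthful in expectation and fair in every outcome, and it has recently led to maximin share guarantees for additive agents. We show that exact truthfulness and fairness in every outcome are compatible for all \emph{subadditive} valuation functions. For any number of agents and $m$ goods, we construct a randomized mechanism that gives each subadditive agent a $1/\mathrm{polylog}(m)$ fraction of her maximin share with probability one. Reporting truthfully stochastically dominates every other report, so it is a dominant strategy for every attitude towards risk. The mechanism may leave goods unallocated, and we show that this is unavoidable. It is not computationally efficient. The main step is a coupling theorem: each agent keeps only her best outcomes in a random market, and the resulting lotteries can nevertheless be realized exactly on disjoint bundles.
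\end{abstract}

\section{Introduction}

In fair division, resources must be shared among agents who value them differently. The subject goes back to Steinhaus~\cite{Ste49}, who asked that each of $n$ agents receive a $1/n$ fraction of her total value. This is impossible with indivisible goods, and two relaxations have become standard: \emph{envy-freeness up to one good} (EF1) and the \emph{maximin share} (MMS)~\cite{Bud11}. An agent's maximin share is the value she can secure by dividing the goods into $n$ bundles and taking the worst one. When preferences are known, approximate MMS allocations exist for submodular, XOS, and subadditive valuation functions~\cite{BK20,GHSSY22}.

We are interested in \emph{strategic} agents, whose preferences are private and who cannot be paid or charged. Already for two additive agents, a deterministic truthful mechanism that allocates all $m$ goods cannot guarantee more than a $1/\lfloor m/2\rfloor$ fraction of the maximin share~\cite{ABCM17}. This led to the study of fairness at equilibrium~\cite{ABFLLR21}. Amanatidis, Birmpas, Lazos, Leonardi, and Reiffenh\"auser~\cite{ABLLR23} took that program beyond additive agents. They proved that, for submodular agents, Round-Robin has $1/2$-approximate pure Nash equilibria and that its $\alpha$-approximate equilibria are $\alpha/3$-EF1, although exact equilibria may not exist. The directions they proposed include XOS and subadditive agents, more expressive bids, and MMS guarantees.

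Randomization offers a stronger incentive guarantee. A mechanism can output a lottery that makes truthful reporting optimal, while every allocation in its support is fair. For additive, risk-neutral agents, Bu and Tao~\cite{BT25} obtained a $1/n$ fraction of the maximin share in this way. Babaioff, Feige, and Manaker Morag~\cite{BFM26} improved the fraction to $\Omega(1/\log n)$, and Ma, Tao, and Wang~\cite{MTW26} improved it to $1/6$. These mechanisms first fix the probability with which each agent receives each good, and then look for a fair lottery with those probabilities. Additivity is what makes the second step harmless to incentives.

For subadditive agents there are two new obstacles. First, an agent cares about the entire distribution of her bundle, so repairing even one unlikely unfair outcome can create an incentive to lie. Second, random bundles are poor. Suppose that $n^2$ goods form a grid and that the value of a set is its largest intersection with a row. This function is XOS and its maximin share is $n$, but a random $1/n$ fraction of the goods is typically worth $O(\log n)$. Agents must therefore choose structured bundles, and their choices interfere with one another.

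\subsection{Contribution and Technical Considerations}

We call a mechanism \emph{SD-truthful} if the value obtained by reporting truthfully stochastically dominates the value obtained by any other report. This implies truthfulness in expectation.

\begin{theorem}\label{thm:main}
For $n\ge2$ agents and $m\ge n$ goods, there is a randomized mechanism without money that is SD-truthful for arbitrary non-decreasing valuation functions and has the following guarantee. If agent $i$ has a subadditive valuation function and reports it, then, whatever the others report, with probability one her bundle is worth at least
\[
\frac{\MMS_i}{O\big(\log^3 m\cdot\log^{10}(n\log m)\big)}\,.
\]
\end{theorem}

We know of no earlier truthful mechanism with a polylogarithmic guarantee in every outcome, even for XOS agents and $m$ polynomial in $n$. We have not optimized the exponents. In more detail, our contributions are the following.

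\begin{itemize}
\item We define a lottery over bundles for each agent (Section~\ref{sec:mech}). It is based on a random \emph{market}, in which a sample of the agents take turns choosing from a sample of the goods. Each agent keeps only a small top quantile of her outcomes. This preserves truthfulness (Proposition~\ref{prop:truth}) and, together with a lottery over single goods, removes every unfair outcome (Theorem~\ref{thm:fair}).
\item We prove that these lotteries are exactly the marginals of one distribution over allocations (Theorem~\ref{thm:couple}). This is the main technical result, and it does not use subadditivity.
\item We show that discarding goods is necessary. Without it, no SD-truthful mechanism for two subadditive agents improves on $1/\lfloor m/2\rfloor$ (Proposition~\ref{prop:disposal}).
\end{itemize}

To realize the lotteries we run many markets on disjoint sets of goods. Since the marginals must be exact, every bundle in agent $i$'s lottery, however unlikely, must leave acceptable bundles for everybody else. We therefore deny $i$ the markets that would obstruct others, and truthfulness requires that we identify them without her report. This appears circular, because what is acceptable to agent $j$ depends in turn on which markets obstruct $i$.

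We break the circle with three independent random sets $R_0,R_1,R_2$. The sets $R_0\setminus R_1$, $R_1\setminus R_2$, and $R_2\setminus R_0$ are disjoint, and each hosts one \emph{layer} of markets. A market is tested for obstructing the next layer. Conditioned on \emph{any} market of layer $0$, the set $R_2$ is still fresh, so the markets of layer $1$ pass their own test with high probability.

A separate difficulty is that an agent's share may come from only $n$ valuable goods, none of which can be lost to the markets. We handle such goods by a fractional picking procedure on which any one report has little influence.

\subsection{Further Related Work}

Without incentive constraints, constant fractions of the maximin share are achievable for submodular and XOS agents~\cite{BK20,GHSSY22}. For progress on subadditive agents see~\cite{SS25,LS26}. With incentive constraints, Babaioff and Frosh~\cite{BF26} show that truthfulness in expectation costs a constant factor even for additive agents. Truthful and fair mechanisms are also known for matroid rank functions~\cite{BEF21}. On the equilibrium side, it was recently shown that the equilibria of Round-Robin need not be exactly EF1 for additive agents~\cite{AABFLR26}, and Envy-Cycle-Elimination with strategic agents is studied in~\cite{ABR26}.

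Several of our ingredients have precedents. Combining one picked good with a share of the rest that depends on the agent's position comes from~\cite{BFM26}. Treating popular and unpopular goods differently is central in~\cite{MTW26}. Each market is a serial quota mechanism (see~\cite{BM24}), and guessing a scale at a logarithmic loss is familiar from combinatorial auctions~\cite{Dob07}. Quantiles of random bundles were proposed as fairness benchmarks in~\cite{BFHN24}, and a thinned version was shown to be feasible in~\cite{JMR26}. Obtaining an exact lottery by a separation argument follows Lavi and Swamy~\cite{LS11}.

\section{Preliminaries}

Let $[n]=\{1,\dots,n\}$ be the set of agents and $M$ a set of $m$ goods. Each agent $i$ has a non-decreasing valuation function $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. It is \emph{subadditive} if $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T$. Submodular and XOS functions are subadditive. For $x\in\mathbb R^M$ we write $x(S)=\sum_{g\in S}x(g)$, and inequalities between vectors are coordinatewise. We write $a^+=\max\{a,0\}$. Logarithms are to base $2$.

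We use the following form of the Chernoff bound. If $X$ is a sum of independent variables with values in $[0,\kappa]$, then
\begin{equation}\label{eq:chernoff}
\Pr[X\ge a]\le 2^{-a/\kappa}\qquad\text{for every }a\ge 6\,\E X .
\end{equation}
We also need two published inequalities and a consequence of each.

\begin{theorem}[Carlen, Lieb, and Loss~\cite{CLL06}]\label{thm:cll}
If $\pi$ is a uniformly random permutation of $[Q]$ and $f_1,\dots,f_Q:[Q]\to\mathbb R_{\ge0}$, then $\E\prod_a f_a(\pi(a))\le\prod_a\big(\E f_a(\pi(a))^2\big)^{1/2}$.
\end{theorem}

\begin{lemma}\label{lem:partition}
Put each good independently into a uniformly random one of $Q$ parts. Consider $N\le Q$ events, each of probability $p$. Suppose that they are independent given the partition, and that the conditional probability of the $a$-th event depends only on the $a$-th part. Then the number $X$ of events that occur satisfies
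\[
\E\, s^X\le\big(1+(s^2-1)p\big)^{N/2}\quad\text{for all }s\ge0,
\qquad\text{and}\qquad
\Pr[X\le pN/4]\le e^{-pN/5}.
\]
\end{lemma}

\begin{proof}
Give each good $g$ an independent uniform permutation $\pi_g$, and let the $a$-th part be $R_a=\{g:\pi_g(a)=1\}$. Applying Theorem~\ref{thm:cll} to one good at a time gives $\E\prod_a f_a(R_a)\le\prod_a(\E f_a(R_a)^2)^{1/2}$ for all non-negative $f_a$. Take $f_a=1+(s-1)p_a$, where $p_a$ is the conditional probability of the $a$-th event. By convexity $f_a^2\le1+(s^2-1)p_a$, which proves the first bound. For $s=1/2$, Markov's inequality gives $\Pr[X\le pN/4]\le2^{pN/4}e^{-3pN/8}\le e^{-pN/5}$.
\end{proof}

\begin{theorem}[Talagrand~{\cite[Theorem 3.1.1]{Tal95}}]\label{thm:tal}
Let $\mathcal A$ be an event in a finite product probability space. Let $d(\omega)$ be the minimum, over $\omega',\omega''\in\mathcal A$, of the number of coordinates in which $\omega$ differs from both $\omega'$ and $\omega''$. Then $\E\,2^{d}\le\Pr[\mathcal A]^{-2}$.
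\end{theorem}

\begin{lemma}\label{lem:sample}
Let $v$ be subadditive, with $v(g)\le b$ for all $g\in D$. Let $R$ contain each good of $D$ independently with probability $p$. If $\Pr[v(R)\le a]\ge1/2$, then $v(D)\le\lceil1/p\rceil(2a+2b)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:tal} to the event $v(R)\le a$. Then $\E d\le2$ by Jensen's inequality. The set $R$ is covered by two sets of value at most $a$ and $d(R)$ further goods, so $\E v(R)\le2a+2b$. A random partition of $D$ into $\lceil1/p\rceil$ parts shows that $v(D)\le\lceil1/p\rceil\,\E v(R)$.
\end{proof}

\subsection{Fairness Notions}

An \emph{allocation} is a tuple $(A_1,\dots,A_n)$ of pairwise disjoint subsets of $M$. It is \emph{complete} if these cover $M$.

\begin{definition}
The \emph{maximin share} of agent $i$ is $\MMS_i=\max\min_{j}v_i(P_j)$, where the maximum is over all partitions $(P_1,\dots,P_n)$ of $M$. An allocation is \emph{$\rho$-MMS} if $v_i(A_i)\ge\rho\cdot\MMS_i$ for every $i$.
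\end{definition}

\subsection{Mechanisms and Truthfulness}

A mechanism maps each profile $\mathbf v=(v_1,\dots,v_n)$ of reports to a random allocation. We write $A_i(\mathbf v)$ for the bundle of agent $i$ and $\mathbf v_{-i}$ for the reports of the others.

\begin{definition}
A mechanism is \emph{SD-truthful} if for all $i$, $\mathbf v$, $v_i'$, and real $c$,
\[
\Pr\big[v_i(A_i(\mathbf v))\ge c\big]\ \ge\ \Pr\big[v_i(A_i(v_i',\mathbf v_{-i}))\ge c\big].
\]
\end{definition}

\subsection{The Mechanism}\label{sec:mech}

By adding dummy goods of zero marginal value, which are dropped at the end, we may assume that $m\ge4n$. Set
\[
\Lambda=\lfloor\log m\rfloor+1,\qquad L=C\lceil\log(n\Lambda)\rceil,\qquad r=\min\{n,4L^2\}.
\]
Here $C$ is a sufficiently large absolute integer, and constants hidden in $O(\cdot)$ do not depend on it until the final bound on $\rho$ is stated. Let $k_t=n-t+1$. The last $r$ agents are \emph{late}. The others are \emph{early}, and they satisfy $k_t>4L^2$. A \emph{block} consists of all early agents with the same value of $\lfloor\log k_t\rfloor$, so the block of $t$ has at most $k_t$ members. A \emph{group} is a block or a single late agent. There are $G=O(L^2)$ groups. The remaining parameters are
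\[
\beta=\frac1{64\Lambda},\qquad \alpha=\frac{4\beta^2}{G},\qquad N=\frac{L^4}{\alpha},\qquad \varepsilon=L^{-4},\qquad Q=\frac N\varepsilon,\qquad \rho=\frac1{100\,Q\Lambda}.
\]
Thus $1/\alpha$, $N$, and $Q$ are integers and $1/\rho=O(\Lambda^3L^{10})$. A probability is \emph{negligible} if it is at most $2^{-L/200}$. For large $C$, this is at most $1/(1000n^2N)$.

Each agent $i$ will be assigned a distribution $x_i$ over single goods and a distribution $\lambda_i$ over bundles.

\paragraph{Single goods.}
Let $\succ_i$ order the goods by decreasing reported singleton value, with ties broken in a fixed way. For $c\in\mathbb R^M_{\ge0}$ define
\[
\tp_i(c,a)(g)=\min\Big\{c(g),\ \big(a-c(\{h:h\succ_i g\})\big)^+\Big\}.
\]
This vector takes mass $\min\{a,c(M)\}$ from $c$, starting with the best goods.

For early $t$ let $\kappa_t=4/k_t$ and $\eta_t=L\kappa_t$. Starting from the supply $s_1\equiv1$, set
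\[
x_t=\tp_t(\kappa_ts_t,1),\qquad s_{t+1}=s_t-(1+\eta_t)x_t\qquad(t=1,\dots,n-r).
\]
So agent $t$ \emph{reserves} $(1+\eta_t)x_t$, slightly more than she takes. We have
\begin{equation}\label{eq:sums}
\kappa_t\le L^{-2},\qquad \eta_t\le 1,\qquad \sum_t\kappa_t\le L,\qquad\sum_t\eta_t\le L^2 .
\end{equation}
The supplies stay non-negative, $x_t(g)\le\kappa_t$, and $x_t(M)=1$ because $m\ge4n$. Let $s=s_{n-r+1}$ be the final supply, $y=1-s$ the total reservation, and $y_b$ the reservation made by block $b$.

For late $i$, let $U_i$ be the shortest initial segment of $\succ_i$ with $s(U_i)\ge r$. Since $s(U_i)<r+1$,
\begin{equation}\label{eq:U}
U_i\text{ contains at most $2r+2$ goods with }y(g)\le1/2 .
\end{equation}
A good is \emph{heavy} if $y(g)>1/20$ or if it lies in at least two of the sets $U_j$. Let $H$ be the set of heavy goods, and define $H_i\subseteq H$ in the same way but ignoring $U_i$. For $X\subseteq M$ put
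\[
f_t(X)=\min\Big\{1+\eta_t,\ \frac1{x_t(X)}\Big\},\qquad
\sigma_X(g)=\begin{cases}1-\sum_{t\text{ early}}f_t(X)x_t(g)&\text{if }g\in X,\\ 1&\text{otherwise,}\end{cases}
\]
with $1/0=\infty$. A late agent $i$ is assigned $x_i=\tp_i(\sigma_{H_i}/r,\,1)$. As $\sigma_{H_i}\ge s$, this is a probability distribution supported on $U_i$.

\paragraph{Markets.}
There are three independent \emph{layers}, indexed by $\tau\in\mathbb Z_3$. In each layer, every good $g$ independently draws a uniform label in $[Q]$ and a uniform threshold $\theta_g\in[1/L,2/L]$. Let $R_{\tau,a}$ be the set of goods with label $a$ in layer $\tau$, and let $R_\tau=\bigcup_{a\le N}R_{\tau,a}$. For each $a\in[N]$ there is a \emph{market} $(\tau,a)$, whose \emph{part} is $R_{\tau,a}$. It independently draws
\begin{itemize}[itemsep=0pt]
\item a uniform group, each member of which \emph{participates} independently with probability $\beta$;
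\item a uniform \emph{quota} $q\in\{1,2,4,\dots,2^{\Lambda-1}\}$ and a uniform tie-breaker $\xi\in[0,1]$.
\end{itemize}
In a given layer, a good $g$ is \emph{busy} if $y_b(g)\ge\theta_g$ for some block $b$. It is \emph{eligible} for a group if it is not busy and lies in no $U_j$ with $j$ a late agent outside the group. The \emph{stock} of market $(\tau,a)$ consists of the goods in $R_{\tau,a}\setminus R_{\tau+1}$ that are eligible for its group.

The $3N$ stocks are pairwise disjoint, since any two layers are consecutive. Let $Z$ be their union. There are at most $1+\log n$ blocks, and a group contains at most one late agent, so
\begin{equation}\label{eq:Z}
y(g)\le1/100\ \text{ for every good that is not busy},\qquad Z\cap H=\emptyset .
\end{equation}

The participants of a market, in increasing order, each take a most valuable set of at most $q$ goods from what remains of the stock, with ties broken in a fixed way. The set $S$ taken by $i$ is her \emph{lot}, and the pair $(v_i(S),\xi)$ is her \emph{score}. Scores are compared lexicographically.

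The \emph{view} of market $(\tau,a)$ consists of $R_{\tau,a}$, the set $R_{\tau,a}\cap R_{\tau+1}$, the layer-$\tau$ thresholds of the goods in $R_{\tau,a}$, and the market's own draws. The view and the reports determine the lots and scores. All markets have the same distribution of views, and it does not depend on the reports.

\paragraph{Admissible markets.}
A superscript $(i)$ marks a quantity computed for the profile $\mathbf v^{(i)}$ in which $v_i$ is replaced by the zero function. Let $K_i=\{g:y^{(i)}(g)\le1/40\}$.

For $j\ne i$, consider the views in which $j$ participates and $i$ does not. Those of them that give $j$ the highest scores under $\mathbf v^{(i)}$, up to total probability $\alpha/4$, are the \emph{$(i,j)$-certificates}. A layer is \emph{$i$-deficient} if, for some $j\ne i$, fewer than $L^4/16$ of its $N$ views are $(i,j)$-certificates.

For early $i$, a good is \emph{$i$-fragile} in a layer if, with its threshold and $\mathbf v_{-i}$ fixed, its eligibility for some group depends on the report of $i$. For late $i$, no good is called $i$-fragile.

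A market of layer $\tau$ with part $R$ is \emph{admissible for $i$} if
\begin{enumerate}[label=(A\arabic*),itemsep=2pt]
\item $R$ contains no $i$-fragile good;
\item $x_t^{(i)}(R\cap K_i)\le\varepsilon\, x_t^{(i)}(K_i)+\eta_t/100$ for every early $t\ne i$;
\item given the view of the market, layer $\tau+1$ is $i$-deficient with probability at most $1/10$.
\end{enumerate}
Admissibility is determined by the view and $\mathbf v_{-i}$.

Among the admissible views in which $i$ participates, she \emph{accepts} those that give her the highest scores under $\mathbf v$, up to total probability exactly $\alpha$. This is possible because she participates with probability $\beta/G\ge2\alpha$, while a market is inadmissible with probability at most $\alpha$ (Lemma~\ref{lem:admissible} below). Let $\lambda_i$ be the distribution of her lot in a market, conditioned on her accepting it.

\begin{mechanism}\label{mech}
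Given the reports, compute $x_i$ and $\lambda_i$ for each agent $i$. Let $\mu_i$ be the distribution of the following bundle: draw $g\sim x_i$ and $S\sim\lambda_i$ independently, and take $S$ if $v_i(S)>v_i(g)$ and $\{g\}$ otherwise. Output a random allocation in which $A_i$ has distribution $\mu_i$ for every $i$.
\end{mechanism}

The last step asks for a solution of a finite linear system. Section~\ref{sec:exist} shows that one exists. Any solution will do.

\begin{proposition}\label{prop:truth}
Mechanism~\ref{mech} is SD-truthful.
\end{proposition}

\begin{proof}
Fix $i$, $\mathbf v_{-i}$, and a real $c$. The vector $\kappa_is_i$ or $\sigma_{H_i}/r$ from which $x_i$ is taken does not depend on the report of $i$. Hence reporting truthfully maximizes $p_1=\Pr_{g\sim x_i}[v_i(g)\ge c]$.

Consider an admissible view in which $i$ participates. The stock does not depend on her report. For early $i$ this is (A1). For late $i$ it holds because her report affects eligibility only through $U_i$, which her own markets ignore. So the family of sets available at her turn does not depend on her report either. Let $p$ be the probability that a view is admissible, $i$ participates, and some available set has true value at least $c$. For every report, $p_2=\Pr_{S\sim\lambda_i}[v_i(S)\ge c]$ is at most $\min\{1,p/\alpha\}$, and the truthful report attains this bound.

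Finally, her bundle has true value at least $c$ with probability at most $1-(1-p_1)(1-p_2)$, with equality when she is truthful.
\end{proof}

\section{Existence of the Lottery}\label{sec:exist}

\begin{theorem}\label{thm:couple}
For every profile of non-decreasing valuation functions, there is a random allocation in which $A_i$ has distribution $\mu_i$ for every $i$.
\end{theorem}

We first bound the influence of one report. We then show that an admissible market leaves enough for the other agents, and finish with a separation argument.

\subsection{The Influence of One Report}

In a given layer, let $F_i$ be the set of goods that are $i$-fragile or whose eligibility for some group differs between $\mathbf v$ and $\mathbf v^{(i)}$. Whether $g\in F_i$ depends only on the reports and the threshold of $g$.

\begin{lemma}\label{lem:stable}
For every agent $i$:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
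\item $\|y-y^{(i)}\|_1\le4$, and $\|x_t-x_t^{(i)}\|_1\le8\kappa_t$ for every early $t\ne i$;
\item $\E|F_i|=O(L^3)$, and the probability that $|F_i|>L^4/200$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
A late agent affects neither $y$ nor any early $x_t$, and $|F_i|\le4r+4$ by \eqref{eq:U} and \eqref{eq:Z}. So let $i$ be early. We compare the procedure under an arbitrary report of $i$ with the procedure in which her turn is skipped. Quantities in the latter are marked by $\circ$.

The update from $s_t$ to $s_{t+1}$ lowers the total supply by $1+\eta_t$. Since $(1+\eta_t)\kappa_t\le1$, it is also non-decreasing in every coordinate of $s_t$. Hence, for $t>i$, the vector $\delta_t=s_t^\circ-s_t$ is non-negative and has total mass $1+\eta_i\le2$. The definition of $\tp$ now gives, for early $t>i$,
\[
x_t\le\tp_t(\kappa_ts_t^\circ,\,1+2\kappa_t)=x_t^\circ+e_t ,
\]
where $e_t\ge0$ has mass at most $2\kappa_t$ and does not depend on the report of $i$. Thus $\|x_t-x_t^\circ\|_1\le4\kappa_t$ and $\|y-y^\circ\|_1\le2$. Agents before $i$ are unaffected, so (a) follows from the triangle inequality.

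Let $e=2\sum_{t>i}e_t$, so that $e(M)\le4L$. Since $\delta_{i+1}(g)\le2\kappa_i$ and $\delta_{t+1}\le\delta_t+2e_t$, we have $0\le\delta_t(g)\le2\kappa_i+e(g)$ throughout. Therefore
\[
|y_b(g)-y_b^\circ(g)|\le2\kappa_i+e(g)
\]
when $b$ is the block of $i$ or a later one. Earlier blocks are unaffected.

Fix such a block $b$. The comparison of $y_b(g)$ with $\theta_g$ depends on the report of $i$ with probability at most $2L(2\kappa_i+e(g))$. This probability is zero unless $y_b^\circ(g)+e(g)\ge1/(2L)$. As $y_b^\circ(M)\le2k_i$, only $O(Lk_i)$ goods satisfy that inequality. Summing over goods gives $O(L^2\kappa_ik_i+L\,e(M))=O(L^2)$. Summing over blocks, the expected number of goods whose being busy depends on the report of $i$ is $O(L^3)$.

Any other good $g\in F_i$ is never busy, so $s^\circ(g)\ge1/2$, and its membership in some $U_j$ depends on the report of $i$. The set $U_j$ always lies between the shortest initial segments of $\succ_j$ with $s^\circ$-mass at least $r$ and at least $r+2$. These differ by $s^\circ$-mass less than $3$, so there are at most $6r$ such goods in total. This proves the bound on $\E|F_i|$, and the tail bound follows from \eqref{eq:chernoff}.
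\end{proof}

\subsection{Conditioning on One Market}

The next lemma is where the three layers are used. The view on which it conditions is arbitrary.

\begin{lemma}\label{lem:admissible}
Fix an agent $j$ and a market of layer $\tau+1$. The market violates (A3) for $j$ with negligible probability. For each early $t\ne j$, it violates the corresponding inequality of (A2) with negligible probability. Both statements remain true conditioned on any view of a market of layer $\tau$. Moreover, unconditionally, the market is inadmissible for $j$ with probability at most $\alpha$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the event that layer $\tau+2$ is $j$-deficient. Given the labels of a layer, its views are independent, and the distribution of each depends only on its part. So Lemma~\ref{lem:partition} applies to events determined by these views. With $p=\alpha/4$ it gives $\Pr[\mathcal D]\le ne^{-L^4/20}$.

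Write the view of our market as $V=(V',R\cap R_{\tau+2})$, where $R$ is its part and $V'$ contains everything else, including $R$. Then $V'$ is determined by the draws of layer $\tau+1$, whereas $\mathcal D$ is determined by the draws of layers $\tau+2$ and $\tau+3=\tau$. Hence $\mathcal D$ is independent of $V'$. Let $\psi(V)=\Pr[\mathcal D\mid V]$. Given all draws of layers $\tau$ and $\tau+1$, the set $R_{\tau+2}$ has its original distribution, so $V$ has the same distribution as it has given $V'$ alone. Thus
\[
\E\big[\psi(V)\mid\text{all draws of layers }\tau,\tau+1\big]=\E[\psi(V)\mid V']=\Pr[\mathcal D\mid V']=\Pr[\mathcal D].
\]
A view in layer $\tau$ is determined by those draws. By Markov's inequality, (A3) fails with probability at most $10\Pr[\mathcal D]$, with or without the conditioning. This is negligible.

With or without the conditioning, goods belong to $R$ independently, each with probability $0$, $1/Q$, or $1/N$. Since $6/N\le\varepsilon$, inequality \eqref{eq:chernoff} bounds the probability of violating (A2) for $t$ by $2^{-\eta_t/(100\kappa_t)}=2^{-L/100}$.

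Finally, (A1) fails with probability at most $\E|F_j|/Q=O(\alpha L^{-5})$. Adding at most $n$ negligible terms gives a total of at most $\alpha$.
\end{proof}

For an early agent $j$, let $w_j=x_j(M\setminus H)$. An agent $j$ is \emph{served} if she accepts at least $L^4/20$ markets of some one layer and, in case she is early,
\begin{equation}\label{eq:served}
x_j(Z)\le\max\{w_j/2,\ \eta_j/4\}.
\end{equation}

\begin{lemma}\label{lem:served}
With probability at least $1/2$, all agents are served. Conditioned on any view of a market that is admissible for $i$, all agents other than $i$ are served with probability at least $4/5$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:partition}, an agent accepts more than $L^4/4$ markets of layer $0$, except with negligible probability. The set $Z^+=R_0\cup R_1\cup R_2$ contains each good independently with probability at most $3\varepsilon$, and $Z\subseteq Z^+\setminus H$. By \eqref{eq:chernoff}, an early agent $j$ has $x_j(Z)\le18\varepsilon w_j+\eta_j/100$, except with negligible probability. This proves the first statement.

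For the second, we start with an observation about certificates. Let $j\ne i$, and let $\zeta$ be the score threshold that defines the $(i,j)$-certificates. If $i$ does not participate in a market and its part misses $F_i$, then the market runs identically under $\mathbf v$ and $\mathbf v^{(i)}$. So the unconditional probability that $j$ participates in a market and scores at least $\zeta$ under $\mathbf v$ is at most
\[
\frac\alpha4+\frac{\beta^2}G+\frac{\E|F_i|}Q<\alpha .
\]
Hence $j$ accepts every admissible market in which she scores at least $\zeta$. In particular, she accepts every $(i,j)$-certificate that is admissible for her and whose part misses $F_i$.

Now condition on a view in layer $\tau$ that is admissible for $i$. By (A3), with probability at least $9/10$ layer $\tau+1$ contains at least $L^4/16$ certificates for every pair $(i,j)$. The thresholds of that layer are independent of the conditioning. By Lemmas~\ref{lem:stable} and~\ref{lem:admissible}, except with probability $1/20$, in that layer all the sets $F_j$, $j\in[n]$, have size at most $L^4/200$ and all markets satisfy (A2) and (A3) for all agents. The parts of a layer are disjoint, so at most $L^4/100$ of them meet $F_i\cup F_j$. Each $j\ne i$ then accepts at least $L^4/16-L^4/100\ge L^4/20$ markets.

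It remains to check \eqref{eq:served} for early $j\ne i$. The goods outside the part on which we conditioned still lie in $Z^+$ independently, each with probability at most $3\varepsilon$. By (A2) and \eqref{eq:chernoff}, except with negligible probability,
\[
x_j^{(i)}(Z^+\cap K_i)\le19\varepsilon\,x_j^{(i)}(K_i)+\eta_j/50 .
\]
Lemma~\ref{lem:stable}(a) and \eqref{eq:Z} give $|Z\setminus K_i|=O(1)$. Likewise, only $O(1)$ goods of $K_i$ have $y(g)>1/20$, so $|K_i\cap H|=O(r^2)=O(L^4)$ by \eqref{eq:U}. Using $x_j(g)\le\kappa_j$ and Lemma~\ref{lem:stable}(a) once more,
\[
x_j(Z)\le19\varepsilon\big(w_j+O(L^4\kappa_j)\big)+\eta_j/50+O(\kappa_j)\le w_j/4+\eta_j/8 ,
\]
where the last step uses $\varepsilon=L^{-4}$ and $\eta_j=L\kappa_j$. This implies \eqref{eq:served}. The failure probabilities add up to less than $1/5$.
\end{proof}

\subsection{From Markets to Allocations}

Given an outcome of all the markets, we define a \emph{capacity} $c_i(g)$ for each agent and good. For late $i$ let $c_i=x_i$. For early $i$ let
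\[
c_i(g)=\begin{cases}f_i(H)\,x_i(g)&\text{if }g\in H,\\ 10\,x_i(g)&\text{if }g\notin H\cup Z,\\ 0&\text{if }g\in Z.\end{cases}
\]

\begin{lemma}\label{lem:round}
Fix an outcome of the markets. Suppose that each agent $i$ chooses a distribution over her lots and over single goods, in which single good $g$ has probability at most $c_i(g)$. Then some random allocation has these distributions as its marginals.
\end{lemma}

\begin{proof}
We first show that $\sum_ic_i(g)\le1$. If there are no early agents, every term is at most $1/n$. Otherwise $r\ge4$. Suppose that $y(g)>1/20$ or that $g$ lies in at least three sets $U_j$. Then $g\in H_i\subseteq H$ for every late $i$. Since $f_t(H_i)\ge f_t(H)$, each late agent has capacity at most $\sigma_H(g)/r$, while the early capacities add up to $1-\sigma_H(g)$. For every other good, the early capacities add up to at most $10y(g)\le1/2$ and the late ones to at most $2/r\le1/2$.

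The chosen distributions thus form a fractional matching of agents to single goods and to their own lots. By the integrality of the bipartite matching polytope, it is a mixture of matchings that cover all agents. Each of them is an allocation. Indeed, lots are pairwise disjoint, the single good of an early agent lies in no stock, and the single good of a late agent $i$ lies in $U_i$ and hence in no other agent's lot.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:couple}]
The marginals of random allocations form a polytope. By the separation theorem, it suffices to show that for arbitrary functions $\varphi_i:2^M\to\mathbb R$ some random allocation satisfies $\E\varphi_i(A_i)\ge\E_{\mu_i}\varphi_i$ for all $i$.

An \emph{upper set} of agent $i$ is a family $\F=\{S:\varphi_i(S)\ge c\}$ for some real $c$. Given $i$ and $\F$, write
\[
T=\{g:\{g\}\in\F\},\qquad d=1-x_i(T),\qquad z=1-\lambda_i(\F).
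\]
A bundle drawn from $\mu_i$ is one of two independent draws, so it lies outside $\F$ with probability at least $dz$. It is therefore enough to construct a random allocation with
\begin{equation}\label{eq:goal}
\Pr[A_i\notin\F]\le dz\qquad\text{for every $i$ and every upper set $\F$ of $i$}.
\end{equation}

Put $w_i^*=w_i$ if $i$ is early and $f_i(H)x_i(H)<1$, and $w_i^*=0$ otherwise. Call $\F$ \emph{high} if $z\ge9/10$ and $d\ge w_i^*/4$. The upper sets of $i$ are nested, and every high one is contained in every one that is not high. Agent $i$ is \emph{lucky} if she accepts a market in which her lot belongs to a high upper set.

Let $\mathcal E$ be the event that every agent is lucky or served, and let $\Prs$ and $\E^*$ denote probability and expectation conditioned on $\mathcal E$. By Lemma~\ref{lem:served}, $\Prs\le2\Pr$. Draw the markets according to $\Prs$. Each agent $i$ takes one unit of mass in decreasing order of $\varphi_i$, using up to $c_i(g)$ of each single good $g$ and up to one unit of each lot she accepts. She can do so because she accepts at least one market. Lemma~\ref{lem:round} turns these choices into a random allocation.

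Fix $i$ and $\F$. Let $\mathcal N$ be the event that $i$ accepts no market in which her lot is in $\F$, and let $\Delta=(1-c_i(T))^+$. Then
\begin{equation}\label{eq:miss}
\Pr[A_i\notin\F]=\E^*[\Delta\cdot\mathbf 1_{\mathcal N}].
\end{equation}

\begin{claim}\label{cl:miss}
If $\F$ is high, then $\Prs[\mathcal N]\le z$. If $z<9/10$, then $\Prs[\mathcal N]\le z/5$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that $\F$ is high. We may assume $z<1$. Among the first $9/\alpha$ markets of layer $0$, let $Y$ count those that $i$ accepts with a lot in $\F$. Its mean is $\nu=9(1-z)\le1$. Each such market is admissible for $i$ and makes her lucky, so Lemma~\ref{lem:served} gives $\E[Y\mathbf 1_{\mathcal E}]\ge4\nu/5$. Since $Y^2\le\frac43(2^Y-1)$, Lemma~\ref{lem:partition} gives $\E Y^2\le\frac43(e^{3\nu/2}-1)\le5\nu$. By the Cauchy--Schwarz inequality,
\[
\Prs[Y>0]\ge\Pr[Y>0,\ \mathcal E]\ge\frac{(4\nu/5)^2}{5\nu}\ge\frac\nu8\ge1-z .
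\]

Now let $z<9/10$. If $z>1/100$, then Lemma~\ref{lem:partition} with $s=0$ gives $\Prs[\mathcal N]\le2e^{-L^4/20}\le z/5$. Suppose that $z\le1/100$. As $\F$ is not high, on $\mathcal N\cap\mathcal E$ agent $i$ is not lucky, and so she is served. In some layer she therefore accepts at least $L^4/20$ markets with lots outside $\F$. Each market has this property with probability $\alpha z$. If $X$ counts such markets in one layer, Markov's inequality for $2^X-1$ and Lemma~\ref{lem:partition} yield
\[
\Prs[\mathcal N]\le6\cdot\frac{e^{3L^4z/2}-1}{2^{L^4/20}-1}\le z\cdot\frac{9L^4e^{3L^4/200}}{2^{L^4/20}-1}\le\frac z5 .\qedhere
\]
\end{proof}

If $i$ is late, then $\Delta=d$ and $w_i^*=0$, so the claim proves \eqref{eq:goal}. Let $i$ be early, and put
\[
u=x_i(T\setminus H),\qquad u'=x_i\big(T\setminus(H\cup Z)\big),\qquad d'=1-f_i(H)\,x_i(T\cap H).
\]
Then $\Delta=(d'-10u')^+$ and $0\le d'\le d+u\le d+w_i$. Moreover,
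\begin{equation}\label{eq:5d}
d\ge w_i^*/4\quad\Longrightarrow\quad d'\le5d .
\end{equation}
Indeed, either $f_i(H)x_i(H)=1$, in which case $d'=f_i(H)x_i(H\setminus T)\le2d$, or $w_i=w_i^*\le4d$. There are three cases.

\emph{Case 1: $d<w_i^*/4$.} Here $w_i^*=w_i$ and $(1+\eta_i)(1-w_i)<1$, so $w_i\ge\eta_i/2$. Since $\F$ is not high, $i$ is served on $\mathcal N\cap\mathcal E$, and \eqref{eq:served} gives $x_i(Z)\le w_i/2$. Thus $u'\ge w_i-d-w_i/2\ge w_i/4$, while $d'\le5w_i/4$. So $\Delta=0$ on this event and \eqref{eq:miss} vanishes.

\emph{Case 2: $d\ge w_i^*/4$ and $z<9/10$.} By \eqref{eq:5d} and Claim~\ref{cl:miss}, the quantity in \eqref{eq:miss} is at most $5d\cdot z/5$.

\emph{Case 3: $\F$ is high.} If $u=0$, then $\Delta\le d$ and the claim suffices. Otherwise let $\gamma=\min\{d,9u\}$. As $\Delta$ is a convex function of $u'\in[0,u]$,
\[
\Delta\le(d'-10u)^++\Big(1-\frac{u'}u\Big)\min\{d',10u\}\le(d-\gamma)+5\gamma\Big(1-\frac{u'}u\Big),
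\]
where the second step uses $d'\le d+u$ and \eqref{eq:5d}. Every good satisfies $\Prs[g\in Z]\le6\varepsilon$, so $\E^*[1-u'/u]\le6\varepsilon$. By the claim, the quantity in \eqref{eq:miss} is at most $z(d-\gamma)+30\varepsilon\gamma$. This is at most $dz$ because $z\ge9/10$.

This proves \eqref{eq:goal} and the theorem.
\end{proof}

\section{Fairness Properties}

\subsection{The Maximin Share Guarantee}

We show that either all single goods in an agent's lottery are valuable, or a market gives her a valuable lot often enough to fill her top quantile.

\begin{theorem}\label{thm:fair}
If $v_i$ is subadditive, then for all reports of the other agents, every bundle in the support of $\mu_i$ is worth at least $\rho\cdot\MMS_i$ to agent $i$.
\end{theorem}

Other participants may take goods that $i$ wants, so we need sets whose value survives the loss of any half of their goods.

\begin{lemma}\label{lem:core}
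Let $v$ be subadditive and $v(S)\ge a>0$. Then $S$ has a non-empty subset $D$, called a \emph{core}, such that every subset of $D$ with at least $|D|/2$ goods is worth at least $a/\Lambda$.
\end{lemma}

\begin{proof}
Start with $D=S$. As long as $D$ is non-empty and not a core, delete from it a subset with at least half of its goods and value less than $a/\Lambda$. If $D$ became empty, then $S$ would be the union of at most $\Lambda$ deleted sets, contradicting $v(S)\ge a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fair}]
We may assume that $\MMS_i>0$ and scale it to $1$. Let $B=\{g:v_i(g)\ge\rho\}$ and $k=n-|B|$. If $x_i(B)=1$ we are done, so suppose that $x_i(B)<1$. Note that $B$ is an initial segment of $\succ_i$.

We first show that little is reserved outside $B$. If $i$ is early, then $x_i(B)<1$ and \eqref{eq:sums} give
\[
k_i/4>s_i(B)\ge|B|-(i-1)-L^2=k_i-k-L^2,
\]
so $k>k_i/2$. If $i$ is late, then $f_t(H_i)x_t(H_i)\le1$ for every early $t$, and therefore
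\[
r>\sigma_{H_i}(B)\ge|B|-(n-r)=r-k,
\]
so $k\ge1$. In both cases $k\ge1$ and $s(B)\le k+r$. As $y(M)\le n+L^2$, it follows that
\[
y(M\setminus B)\le n+L^2-|B|+s(B)=O(L^2k).
\]

Let $X$ be the set of goods outside $B$ that have $y(g)\ge1/L$ or lie in some $U_j$. By the last bound and \eqref{eq:U}, $|X|=O(L^4k)$. Goods outside $B\cup X$ are always eligible. A maximin partition of $i$ has $k$ bundles that avoid $B$, and $h=\lceil k/2\rceil$ of them contain only $O(L^4)$ goods of $X$ each. These goods are worth less than $\rho\le L^{-8}$ each. Removing them leaves $h$ disjoint subsets $P_1,\dots,P_h$ of $M\setminus(B\cup X)$, each of value at least $1/2$.

Condition on $i$ participating in a given market. Its stock contains each good of each $P_j$ independently with probability $(1-\varepsilon)/Q\ge1/(2Q)$. With probability more than $1/2$, the goods of $P_j$ in the stock are worth more than $1/(10Q)$. Otherwise Lemma~\ref{lem:sample} would give
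\[
v_i(P_j)\le2Q\Big(\frac2{10Q}+2\rho\Big)<\frac12 .
\]
By Markov's inequality applied to the number of failures, with probability at least $1/3$ this holds for at least $h/4$ of the sets $P_j$. Lemma~\ref{lem:core} then gives at least $h/4$ disjoint cores in the stock. For at least one of the $\Lambda$ possible quotas $q$, at least $h/(4\Lambda)$ of these cores have size in $[q,2q)$. The market draws that quota with probability $1/\Lambda$.

Let $W$ be the number of participants before $i$. It is zero if $i$ is late. If she is early, her group has at most $k_i\le4h$ members, so $\E W\le4h\beta=h/(16\Lambda)$. Hence $W\le h/(8\Lambda)$ with probability at least $1/2$, independently of the stock and the quota.

Suppose that all three events occur. The earlier participants take at most $qh/(8\Lambda)$ goods. Taking more than half of each of the chosen cores would require more than that. So at least half of some chosen core $D$ remains, and $i$ can take $\lceil|D|/2\rceil\le q$ of its goods. Her lot is then worth at least $1/(10Q\Lambda)\ge\rho$.

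Thus a market gives $i$ a lot worth at least $\rho$ with probability at least
\[
\frac\beta G\cdot\frac1{6\Lambda}\ge\frac{8\beta^2}G=2\alpha .
\]
By Lemma~\ref{lem:admissible}, the admissible views among these have probability at least $\alpha$. Since $i$ accepts her highest scores first, every lot in the support of $\lambda_i$ is worth at least $\rho$. The same is then true of $\mu_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Mechanism~\ref{mech} is well defined by Theorem~\ref{thm:couple} and SD-truthful by Proposition~\ref{prop:truth}. The guarantee follows from Theorem~\ref{thm:fair}, since $1/\rho=O(\Lambda^3L^{10})$.
\end{proof}

\subsection{The Case of Complete Allocations}

Mechanism~\ref{mech} may discard goods. The next proposition shows that this cannot be avoided. Its proof uses the technique of adjacent swaps due to Gibbard~\cite{Gib77}.

\begin{proposition}\label{prop:disposal}
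Let $n=2$, $m\ge4$, and $\rho>1/\lfloor m/2\rfloor$. No SD-truthful mechanism for subadditive agents always returns a complete $\rho$-MMS allocation.
\end{proposition}

\begin{proof}
Suppose that such a mechanism exists, and identify an outcome with the bundle of agent $1$. Every strict ranking of the bundles that extends inclusion is induced by a subadditive function, for instance one with values in $[1,2]$ on non-empty sets. We only use reports that induce such rankings.

If two reports of an agent have the same family of $j$ best bundles, then SD-truthfulness in both directions gives that family the same probability under both. Hence the distribution of outcomes depends only on the rankings. Moreover, swapping two adjacent outcomes in one ranking changes the probabilities of those two only.

Consider the mass moved when agent $1$ swaps adjacent outcomes $S$ and $T$, neither of which contains the other. It does not change when agent $2$ swaps a different adjacent pair, because her swap leaves the probability of $S$ or of $T$ untouched. Any two of her rankings are joined by adjacent swaps of pairs on which they disagree. So the mass moved depends on her ranking only through her comparison of $S$ and $T$.

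Let agent $2$ be additive with nearly equal values for all goods. Name the outcomes so that she prefers $T$, which implies $|S|\ge|T|$. Suppose that $|S|\ge2$ and that the swap moves positive mass. Change her report to an additive one with value about $1$ on two goods of $S$, at least one of them outside $T$, and tiny values elsewhere. She still prefers $T$, so the swap moves the same mass, and $S$ has positive probability under one of the two rankings of agent $1$. But her maximin share is now about $1$ and $M\setminus S$ is almost worthless to her, a contradiction.

So, against nearly equal values of agent $2$, the probability of each outcome with at least two goods does not depend on the ranking of agent $1$. If agent $1$ also has nearly equal additive values, the guarantee gives each agent at least two goods. Thus some $S$ with $2\le|S|\le m-2$ has positive probability. It keeps that probability when almost all the value of agent $1$ is split evenly between two goods outside $S$, which violates her guarantee.
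\end{proof}

\section{Discussion and Future Directions}

We have shown that subadditive agents can be given a polylogarithmic approximation of their maximin shares in every outcome, by a mechanism in which truthful reporting is a dominant strategy for every attitude towards risk.

We do not know whether the ratio must depend on $m$, or whether a constant is possible for XOS agents. For additive, risk-neutral agents the constant of~\cite{MTW26} is much better than our bound. Section~\ref{sec:exist} uses no property of the markets' choice rule except that it gives disjoint lots and ignores the reports of non-participants. A better truthful rule for a single market is therefore a natural way to reduce the dependence on $m$.

Our mechanism reads the agents' full rankings of bundles and solves a linear system of exponential size. It would be interesting to find an efficient version, or to prove that exact truthfulness rules one out. Finally, Proposition~\ref{prop:disposal} relies on stochastic dominance. It leaves open whether complete allocations are possible under truthfulness in expectation alone.

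\end{document}
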